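\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\T{\mathcal T}
\def\F{\mathcal F}
\def\LL{\mathcal L}
\def\mg{\mathcal M_{g,1}}
\def\sg{\Sigma_{g,1}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\bd{\partial}
\def\sub{\subseteq}
\def\ti{\widetilde}

\begin{document}
\title[Johnson filtration and 4-manifolds]{The Johnson filtration of the mapping class group and smooth structures on 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Trisections, Torelli group, finite-type invariants, profinite completion}
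\subjclass[2020]{Primary (57K40); Secondary (57K20, 57K16)}

\begin{abstract}
Some homology 3-spheres have no Heegaard gluing map deep in the Johnson filtration. We show that nothing of the kind happens for trisections of 4-manifolds. Two closed smooth 4-manifolds with $H_1=0$ and the same intersection form, or two $s$-cobordant ones with any fundamental group, have trisections which differ by an element of any prescribed term of the derived series of the Torelli group. As an application, no invariant of finite type detects an exotic smooth structure on a simply connected 4-manifold. In a final section we show that finite quotients of the surface group do no better: trisections of the same type of homeomorphic 4-manifolds have isomorphic profinite completions.
\end{abstract}
\maketitle

\section{Introduction}
S.~Morita \cite{Mo} asked what is implied about a 3-manifold when its Heegaard gluing map lies in a given subgroup of the mapping class group. J.~Levine \cite{L} took up this question for the Johnson and Lagrangian filtrations and related it to invariants of finite type. For the Johnson filtration the answer depends on the level. Every homology sphere can be built from the second, third or fourth term \cite{Mo,P,F}, but W.~Pitsch and R.~Riba \cite{PR} have found a finite-type invariant which prevents the Poincar\'e sphere from being built from the fifth.

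The trisections of D.~Gay and R.~Kirby \cite{GK} describe every closed smooth 4-manifold by three handlebodies with a common boundary, so the same question can be asked in dimension four. An obstruction like that of Pitsch and Riba would be an invariant of smooth 4-manifolds, defined without gauge theory and conceivably able to detect an exotic sphere. P.~Lambert-Cole \cite{LC} proved the analogue of Morita's theorem: two 4-manifolds without 1- and 3-handles which have the same intersection form are related by regluing with an element of the second term.

Our main result settles the question at all levels, with no hypothesis on handles. Closed 4-manifolds with $H_1=0$ and the same intersection form are related by regluing with an element of any term of the Johnson filtration, and even of the derived series of the Torelli group. In particular every homology 4-sphere is obtained from $S^4$ at every level. The same holds for $s$-cobordant 4-manifolds, whatever their fundamental group. As an application we show that, when $H_1=0$, every invariant of finite type is a function of the intersection form.

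In the final section we turn from nilpotent quotients to finite ones. By \cite{AGK} a trisection is determined by three normal subgroups of a surface group, and the smooth Poincar\'e conjecture is a statement about such triples. We prove that the profinite completion of the triple depends only on the numerical type of the trisection and the stable diffeomorphism class of the manifold. So every trisection of a homotopy 4-sphere is profinitely standard, without stabilization.

These results have two limitations. In the main theorem the genus grows with the level. In the final section the isomorphism is not shown to be a limit of mapping classes, so arbitrary finite quotients of the mapping class group are not covered.

\section{The Johnson filtration}
Let $\Sigma_g$ be the closed oriented surface of genus $g$, $\sg$ the complement of an open disk, and $\mg$ the mapping class group of $\sg$ rel boundary. We write $F=\pi_1(\sg)$ and let $\d\in F$ be the class of the boundary. All manifolds are smooth and oriented, and all diffeomorphisms preserve orientation.

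For a group $G$ we denote the lower central series by $G_k$, and the derived series by $G^{(0)}=G$, $G^{(n+1)}=[G^{(n)},G^{(n)}]$. The $k$-th term $\F_k(\mg)$ of the Johnson filtration \cite{J} is the kernel of the action of $\mg$ on $F/F_{k+1}$. The first term is the Torelli group $\T_g$, and
\begin{equation}\label{eq.incl}
\T_g^{(n)}\sub(\T_g)_{2^n}\sub\F_{2^n}(\mg).
\end{equation}
Each $\F_k(\mg)$ lies in turn in the $k$-th term of the Lagrangian filtration \cite{L}. It therefore suffices to work with the derived series.

If $S$ is any compact connected surface with one boundary component, $\T(S)$ denotes its Torelli group. For an inclusion $S\sub S'$ of such surfaces, extension by the identity carries $\T(S)^{(n)}$ into $\T(S')^{(n)}$.

\section{Trisections}
A \emph{trisection diagram} of type $(g;k_1,k_2,k_3)$ is a triple $(\a,\b,\g)$ of cut systems on $\Sigma_g$ whose three pairs are Heegaard diagrams of the manifolds $\#^{k_i}S^1\times S^2$. We write $H_\a,H_\b,H_\g$ for the three handlebodies. A diagram determines a closed connected 4-manifold $X(\a,\b,\g)$, of Euler characteristic $2+g-\sum k_i$. We use the following facts.
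\begin{enumerate}
\item Every closed connected 4-manifold has a diagram, and connected sum of diagrams corresponds to connected sum of manifolds \cite{GK}.
\item Two diagrams of the same manifold give diffeomorphic triples of handlebodies after connected sums with genus one diagrams of $S^4$ \cite{GK}. There are three such diagrams. In each, two of the curves are parallel and the third crosses them once.
\item The homology and the intersection form of $X(\a,\b,\g)$ are determined by the homology classes of the curves \cite{FKSZ}.
\end{enumerate}

\begin{definition}\label{def.rel}
Closed connected 4-manifolds $X$ and $Y$ are \emph{related at depth $n$} if, for some $g$, there are trisection diagrams $(\a,\b,\g)$ of $X$ and $(h\a,\b,\g)$ of $Y$ with $h\in\T_g^{(n)}$.
\end{definition}

\subsection{Relation to framed links}
By a \emph{pair} $(M,L)$ we mean a compact connected 3-manifold with a framed link in its interior, taken up to diffeomorphism rel boundary. The result of surgery on $L$ is denoted $M_L$. A pair \emph{presents} a closed 4-manifold $X$ if $X$ has a handle decomposition, with one 0-handle and one 4-handle, in which $M$ bounds the union of the 0- and 1-handles and $L$ is the attaching link of the 2-handles. The pair then determines $X$ \cite{LP}.

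Let $S\sub M-L$ be an oriented surface with one boundary component, lying in the interior of $M$, and let $h\in\T(S)^{(n)}$. Cutting along $S$ and regluing by $h$ produces a new pair. We call this operation an \emph{$n$-twist}, and write $P\sim_nP'$ if the pair $P'$ is obtained from $P$ by an $n$-twist.

Since $S$ shrinks to a neighborhood of a graph, it can be isotoped off any given link, band, or other such surface. The next two lemmas rest on this remark. They are versions of familiar facts about claspers; compare \cite{H,Ma}.

\begin{lemma}\label{lem.eq}
The relation $\sim_n$ is an equivalence relation. If $P\sim_nP'$ and $P_1'$ is obtained from $P'$ by handle slides, then $P_1\sim_nP'_1$ for some $P_1$ obtained from $P$ by handle slides.
\end{lemma}
\begin{proof}
A twist by $h$ is undone by a twist by $h^{-1}$. Given two successive twists, move the second surface off the first and join the two by a band, respecting orientations. The two twists are then a single $n$-twist along the boundary connected sum.

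For the last assertion, regard $P$ as a twist of $P'$ and move the twisting surface off the band of the slide. The slide and the twist then take place in disjoint regions, and so commute.
\end{proof}

\begin{lemma}\label{lem.cross}
Suppose $n$-twists are performed along disjoint surfaces $S_1$ and $S_2$. Passing a band of $S_1$ through a band of $S_2$ changes the resulting pair by an $(n+1)$-twist.
\end{lemma}
\begin{proof}
At the moment of crossing we may assume that the two bands overlap in a square, on which their orientations agree. Then $S_1\cup S_2$ is an oriented surface. Attach bands, if necessary, to get a surface $S$ with connected boundary. The two gluing maps extend to elements $h_1,h_2\in\T(S)^{(n)}$.

Before the crossing, $S_1$ and $S_2$ lie in parallel copies of $S$ in one order, and afterwards in the other. So the two results are the twists along $S$ by $h_1h_2$ and by $h_2h_1$. They differ by a twist along a further parallel copy of $S$, by a commutator which lies in $\T(S)^{(n+1)}$.
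\end{proof}

\begin{lemma}\label{lem.tri}
Suppose $(M,L)$ presents $X$ and $(M',L')$ presents $Y$, where $L$ is non-empty. If $(M,L)\sim_n(M',L')$, then $X$ and $Y$ are related at depth $n$.
\end{lemma}
\begin{proof}
Let the twist be along $S$, by $h$. Thicken $S$ to a handlebody $S\times[0,1]$ with $S=S\times1$. The exterior of $L$ can be built from this handlebody with 1- and 2-handles, and we can keep the feet of the 1-handles off $S$. Let $H_\a$ be the union of $S\times[0,1]$ and the 1-handles. Then $S\sub\bd H_\a$, and the rest of the exterior is a compression body $C$. Let $H_\b$ be the union of $C$ with the tubular neighborhood of $L$, and $H_\g$ the union of $C$ with the solid tori of the surgery.

The three unions of two of these handlebodies are $M$, $M_L$ and a connected sum of copies of $S^1\times S^2$. This is the construction of a trisection of $X$ from a handle decomposition; see \cite[\S4]{GK} and \cite[\S4]{MSZ}. The twist leaves $C$, $H_\b$ and $H_\g$ alone and changes the attachment of $H_\a$ by $h^{\pm1}$. So the same construction for $(M',L')$ gives the diagram $(h^{\pm1}\a,\b,\g)$ of $Y$.
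\end{proof}

\section{Main results}
In contrast with the situation in dimension three, descending in the filtration imposes no new condition on a 4-manifold with $H_1=0$.

\begin{theorem}\label{th.main}
Let $X$ and $Y$ be closed connected 4-manifolds. Suppose that either
\begin{enumerate}
\item[(a)] $H_1(X)=H_1(Y)=0$ and the intersection forms are isomorphic, or
\item[(b)] $X$ and $Y$ are smoothly $s$-cobordant.
\end{enumerate}
Then $X$ and $Y$ are related at depth $n$, for every $n$.
\end{theorem}

Together with \eqref{eq.incl} and fact (3) above, this gives a complete classification.

\begin{corollary}\label{cor.class}
Let $H_1(X)=0$ and $k\ge1$. A closed 4-manifold $Y$ is obtained from some trisection of $X$ by regluing a handlebody with an element of $\F_k(\mg)$ if and only if $H_1(Y)=0$ and $Y$ has the intersection form of $X$.
\end{corollary}

\begin{remark}
Case (a) includes all homology 4-spheres and all pairs of homeomorphic simply connected 4-manifolds. Case (b) needs no restriction on the fundamental group, unlike the topological $s$-cobordism theorem of \cite{FQ}.
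\end{remark}

\begin{remark}
The regluing in \cite{LC} takes place among trisections in which two of the $k_i$ vanish. Our proof does not control the type.
\end{remark}

\subsection{Proof of Theorem \ref{th.main}}
Both cases come from one statement. Let $Z$ be a closed connected 4-manifold and $\pi=\pi_1(Z)$. Let $A=A_1\cup\dots\cup A_r$ and $B=B_1\cup\dots\cup B_r$, with $r\ge1$, each be a disjoint union of embedded 2-spheres with trivial normal bundles. We say that $A$ and $B$ are \emph{dual} if, for some orientations and paths to the base point, the equivariant intersection numbers are $A_i\cdot B_j=\d_{ij}\in\Z[\pi]$. Write $Z_A$ and $Z_B$ for the results of surgery on $A$ and on $B$.

\begin{lemma}\label{lem.main}
If $A$ and $B$ are dual, then $Z_A$ and $Z_B$ are related at depth $n$, for every $n$.
\end{lemma}

We first deduce the theorem. A 5-dimensional $s$-cobordism has a decomposition with only 2- and 3-handles, in which the belt spheres of the 2-handles and the attaching spheres of the 3-handles are dual in the middle level \cite[\S7.1]{FQ}. This gives case (b).

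In case (a), let $Q$ be the common intersection form. Do surgery on $r$ circles which generate $\pi_1(X)$, to get a simply connected manifold $X'$ containing belt spheres $B_1,\dots,B_r$. The circles are null-homologous, so there are classes $a_i\in H_2(X')$ with $a_i\cdot B_j=\d_{ij}$. Changing the framing of the $i$-th circle changes the parity of $a_i\cdot a_i$, so we may assume all these numbers are even. After adding multiples of the $B_j$ we have $a_i\cdot a_j=0$. The form of $X'$ is then the orthogonal sum of $Q$ and the hyperbolic planes $\langle a_i,B_i\rangle$. In the same way $Y$ gives a simply connected $Y'$, with belt spheres $A_i$, whose form is the sum of $Q$ and hyperbolic planes $\langle A_i,b_i\rangle$.

Surgery on trivial circles adds summands $S^2\times S^2$, so we can take $r$ to be the same for both manifolds and as large as we like. Wall proved that simply connected closed 4-manifolds with isomorphic forms become diffeomorphic after such stabilizations \cite{W2}. He also proved that every automorphism of the form of $W\#(S^2\times S^2)$ is induced by a diffeomorphism, if $W$ is simply connected with indefinite form \cite{W1}. So for large $r$ there is a diffeomorphism $Y'\to X'$ which carries the class of $A_i$ to $a_i$. Using it we regard $A$ as lying in $Z=X'$. Then $A$ and $B$ are dual, $Z_B=X$ and $Z_A=Y$. This gives case (a).

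Lemma \ref{lem.main} will follow from two further lemmas. The scheme is the one Casson \cite{C} used to approximate Whitney disks, with the gropes of \cite{FQ} in place of his towers. The exchange of dots and zeros at the end is borrowed from the construction of corks \cite{CFHS,My}.

We define certain $0$-framed links in a solid torus $V$, called \emph{patterns}. The pattern of height $0$ is the core. A pattern of height $1$ consists of the Bing doubles of one or more parallel copies of the core. A pattern of height $m+1$ is obtained from one of height $1$ by replacing each component with a pattern of height $m$. Equivalently, it is obtained from one of height $m$ by replacing each component with a pattern of height $1$. Bing doubling takes unlinks to unlinks, so applying patterns to the components of a $0$-framed unlink gives a $0$-framed unlink.

\begin{lemma}\label{lem.pat}
If $J\sub V$ is a pattern of height $n+1$, then $(V,J)\sim_n(V,O)$, where $O$ is a $0$-framed unlink in a ball.
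\end{lemma}

For the second lemma we need a Kirby diagram of a neighborhood of $A\cup B$, made transverse. By duality we can choose a positive point $p_i\in A_i\cap B_i$ with trivial group element, and divide the remaining intersections into pairs $\{q,q'\}$ which lie on the same two spheres and have opposite signs and equal group elements. Let $N_0$ be a regular neighborhood of the union of $A\cup B$ with arcs from the base point to the $p_i$.

The usual rules for plumbing \cite[\S6.1]{GS} give the following diagram of $N_0$. Start with $r$ split $0$-framed Hopf links, whose components we also call $A_i$ and $B_i$. Each further point of $A_i\cap B_j$ contributes a finger of $A_i$ which passes through a dotted circle and clasps $B_j$. Draw the fingers of $q$ and $q'$ side by side. After sliding one 1-handle over the other, their two dotted circles become a circle $v$ around both fingers and a circle $u$, nearer the clasp, around the finger of $q'$ alone. Let $U$ and $U'$ be the unions of the circles $u$ and $v$ respectively, and set $\LL_0=A\cup B\cup U\cup U'$. We note the following facts.
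\begin{enumerate}
\item $A\cup U\cup U'$ and $B\cup U\cup U'$ are unlinks. Surgery on the spheres $A$, or $B$, puts dots on the circles $A$, or $B$.
\item If $U$ is erased, the two clasps of each pair cancel. What remains is the split union of the $r$ Hopf links and the unlink $U'$.
\item The meridian of $u$ represents the loop which crosses from $A_i$ to $B_j$ at $q'$ and returns at $q$. It is null-homotopic in $Z$.
\end{enumerate}

\begin{lemma}\label{lem.grope}
For every $m\ge0$ there is a compact submanifold $N$, with $N_0\sub N\sub Z$, whose diagram $\LL_m$ is obtained from $\LL_0$ by replacing each component of $U$ with a dotted pattern of height $m$. Diagrams of $N_A$ and $N_B$ are obtained by also dotting $A$ and $B$ respectively.
\end{lemma}

To prove Lemma \ref{lem.main}, take $m=n+1$ and decompose $\overline{Z-N}$ into handles relative to $\bd N$, with no 0-handles and one 4-handle. The 1-handles add split dotted circles to $\LL_m$, and the 2-handles add a framed link $K$. Let $M$ be the result of $0$-surgery on all the dotted circles. Then
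$$(M_A,B\cup K)\ \text{ presents } Z_A,\qquad (M_B,A\cup K)\ \text{ presents }Z_B.$$

Ignore $K$ for the moment and apply Lemma \ref{lem.pat} in a tubular neighborhood of each component of $U$. Up to an $n$-twist, this replaces each pattern by an unlink in a small ball. By fact (2) we conclude that $(M,A\cup B)\sim_n(M',A\cup B)$, where in $M'$ the link $A\cup B$ is a split union of $0$-framed Hopf links inside a ball $D$. Now move the twisting surface off $K$, so that $K$ is carried into $M'$. Then
$$(M_A,B\cup K)\sim_n(M'_A,B\cup K),\qquad (M_B,A\cup K)\sim_n(M'_B,A\cup K).$$

Surgery on $A\cup B$ turns $D$ into a ball again. So $K$ can be moved to a link $K'\sub M'-D$ by isotopies and slides over $A\cup B$. In $(M'_A,B\cup K)$ a slide over $A$ is an isotopy and a slide over $B$ is a handle slide, and symmetrically for the other pair. Thus handle slides change these pairs into $(M'_A,B\cup K')$ and $(M'_B,A\cup K')$. But these two are diffeomorphic, since each is the connected sum of $(M',K')$ with $r$ copies of $(S^1\times S^2,S^1\times\mathrm{pt})$.

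By Lemma \ref{lem.eq}, the presentations of $Z_A$ and $Z_B$ differ, after handle slides, by a single $n$-twist. Lemma \ref{lem.tri} now completes the proof of Lemma \ref{lem.main}.

\begin{proof}[Proof of Lemma \ref{lem.pat}]
We use induction on $n$. The Bing double of the core of $V$, together with the axis of $V$, forms the Borromean rings. These arise from the 3-component unlink by one Borromean surgery in its complement. Such a surgery is a regluing along a genus 3 surface by an element of its Torelli group, i.e.\ a $0$-twist \cite{Mt,H,Ma}. Doing this for each parallel copy of the core proves the case $n=0$.

Now let $J$ have height $n+2$. There is a pattern $K_1\cup\dots\cup K_s$ of height $1$, with thin tubular neighborhoods $V_i$, such that $J$ is a union of patterns $J_i\sub V_i$ of height $n+1$. By induction $(V_i,J_i)$ is obtained from an unlink $O_i$, lying in a small ball, by an $n$-twist along some $S_i\sub V_i$.

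Each $K_i$ by itself is a $0$-framed unknot in a ball in $V$. Move the $K_i$ by independent isotopies until they lie in disjoint balls, and carry $V_i$, $S_i$ and $O_i$ along. By general position the motion is an isotopy except for finitely many moments when some $V_i$ passes through a different $V_j$. We may assume that this happens away from the balls containing $O_i$ and $O_j$. Each such passage consists of finitely many crossings of a band of $S_i$ with a band of $S_j$. By Lemmas \ref{lem.cross} and \ref{lem.eq}, the whole motion changes the twisted pair by an $(n+1)$-twist. At the start the twisted pair is $(V,J)$. At the end it consists of the patterns $J_i$ applied to a $0$-framed unlink in a ball, which is again such an unlink.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.grope}]
Call the components of the patterns \emph{active}, and let $w_1,\dots,w_s\sub\bd N$ be their $0$-framed meridians. Say that a connected surface in $Z$ is \emph{$\pi$-trivial} if its fundamental group maps trivially to $\pi$. We construct $N$ by induction on $m$, with three additional properties.
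\begin{enumerate}
\item[(i)] Each $w_j$ is null-homotopic in $Z$.
\item[(ii)] For each $j$ there is a $\pi$-trivial embedded torus $T_j\sub\bd N$ which meets $w_j$ transversely once and misses the other $w_i$.
\item[(iii)] For each $j$ there is a diffeomorphism of $N$ which preserves $A$, $B$ and $N_0$, is the identity on $\pi_1(N)$, and changes spin structures by a class in $H^1(N;\Z/2)$ whose value on $w_i$ is $\d_{ij}$.
\end{enumerate}

Let $m=0$. Then (i) is fact (3). The circle $u$ bounds a disk which the finger of $q'$ pierces twice. Tube this disk along the tip of the finger and cap it off with the surgery disk of $u$. The result is a torus whose fundamental group is generated by meridians of $A$ and $B$, which proves (ii). For (iii), take a Dehn twist of the sphere $A_i$ about a small circle around $q'$, extended by the identity in the normal direction. Along a path through $q'$ from $B_j$ into $A_i$, it changes a framing by one full rotation. So it changes spin structures by the class which counts the passages of a loop through $q'$, as required.

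Now suppose $N$ has been constructed for $m$. Let $E=\overline{Z-N}$ and let $\ti E$ be its preimage in the universal cover $\ti Z$. Since $N$ is a neighborhood of a 2-complex, $\ti E$ is connected. The 2-handles of $N$ have null-homotopic attaching circles, so $N$ is homotopy equivalent to a wedge of circles and the $2r$ spheres of $A$ and $B$. Hence $H_2(\ti Z,\ti E)\cong H^2(N;\Z[\pi])\cong\Z[\pi]^{2r}$, and we have an exact sequence
\begin{equation}\label{eq.seq}
H_2(\ti E)\to H_2(\ti Z)\to\Z[\pi]^{2r}\to H_1(\ti E)\to0,
\end{equation}
whose second map records intersection numbers with the $A_i$ and $B_i$. That map is onto, because $A$ and $B$ are dual. So $H_1(\ti E)=0$. By (i), each $w_j$ therefore bounds a connected, $\pi$-trivial, immersed surface $R_j\sub E$.

We claim that the normal Euler number of $R_j$, relative to the framing of $w_j$, can be made even. If $\ti Z$ is not spin, some class in $H_2(\ti Z)$ has odd square. After subtracting lifts of the $A_i$ and $B_i$ it comes from $H_2(\ti E)$, by \eqref{eq.seq}, and its square is still odd. Adding a surface in this class to $R_j$ changes the parity of the Euler number. If $\ti Z$ is spin, the Euler number is even exactly when the spin structure extends over a 2-handle attached along a lift of the framed circle $w_j$. We arrange this for every $j$, before choosing the $R_j$, by composing the identification of $N$ with its diagram with suitable diffeomorphisms from (iii). This does not affect (i) or (ii), and proves the claim. By adding local kinks we now make all the Euler numbers zero.

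Push the tori $T_j$ to different levels of a collar of $\bd E$, in which the $R_j$ are products. The tori become disjoint, they have trivial normal bundles, and $T_j$ meets $\bigcup R_i$ in just one point, which lies on $R_j$. At a double point of $\bigcup R_i$, choose one of the two sheets, lying on $R_j$ say. Tube the other sheet into a parallel copy of $T_j$, along an arc in $R_j$. This removes the double point and creates no new one. It preserves $\pi$-triviality and the Euler numbers. So we may assume that the $R_j$ are disjoint and embedded. We may also assume that they have positive genus, by adding trivial handles.

Let $N'=N\cup\bigcup_jR_j\times D^2$, where $R_j\times D^2$ is attached along $w_j$ with its $0$-framing. Recall the diagram of a thickened surface \cite[Chapter 12]{FQ}. Attaching $R_j\times D^2$ amounts to attaching a 2-handle along $w_j$ and adding a dotted pattern of height $1$ on the meridian of $w_j$, with one Bing pair for each handle of $R_j$. The $0$-framed meridians of a Bing pair are the corresponding dual curves $a\times\mathrm{pt}$ and $b\times\mathrm{pt}'$ in $R_j\times S^1$. The 2-handle cancels the active circle whose meridian is $w_j$, and this cancellation turns the meridian of $w_j$ into a parallel of that circle. So each active circle is replaced by a pattern of height $1$, and $N'$ has a diagram $\LL_{m+1}$. The same local change takes place in the diagrams of $N_A$ and $N_B$.

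It remains to check (i)--(iii) for $N'$. Property (i) holds because $R_j$ is $\pi$-trivial. For (ii), the torus belonging to $a\times\mathrm{pt}$ is $b'\times S^1$, where $b'$ is a parallel copy of $b$, and symmetrically for $b\times\mathrm{pt}'$. For (iii), use the maps $(x,z)\mapsto(x,f(x)z)$ of $R_j\times D^2$, where $f:R_j\to S^1$ equals $1$ near the boundary. Such a map changes spin structures by the class of $f$, and the degrees of $f$ on the curves $a,b$ can be prescribed at will.
\end{proof}

This completes the proof of Theorem \ref{th.main}.

\section{Finite-type invariants}
For homology 3-spheres, rational invariants of finite type can be characterized as those which are polynomial functions of a Torelli gluing map \cite{GL}. They are plentiful, and Levine \cite{L} showed that the additive ones remain non-zero arbitrarily far down the Lagrangian filtration. The same characterization suggests a definition in dimension four. Let $I$ be the augmentation ideal of $\Z[\T_g]$.

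\begin{definition}
Let $\lambda$ be an invariant of closed connected 4-manifolds with values in an abelian group $\Lambda$. We say $\lambda$ has \emph{finite type} $d$ if, for every trisection diagram $(\a,\b,\g)$, there is an additive map $\phi:\Z[\T_g]/I^{d+1}\to\Lambda$ such that
$$\phi(h)=\lambda(X(h\a,\b,\g))$$
whenever $h\in\T_g$ and $(h\a,\b,\g)$ is a trisection diagram.
\end{definition}

No relation is required between the maps $\phi$ for different diagrams, and $\phi(h)$ is not required to have any topological meaning for the other $h$. Even so, there are no interesting examples on manifolds with $H_1=0$.

\begin{theorem}\label{th.fti}
Every invariant of finite type is an $s$-cobordism invariant. On manifolds with $H_1=0$ it depends only on the intersection form, and in particular it is constant on homology 4-spheres.
\end{theorem}
\begin{proof}
Let $\lambda$ have type $d$, and let $X$ and $Y$ satisfy (a) or (b) of Theorem \ref{th.main}. Choose $n$ with $2^n>d$. Then $X$ and $Y$ have diagrams $(\a,\b,\g)$ and $(h\a,\b,\g)$ with $h\in(\T_g)_{d+1}$, by \eqref{eq.incl}. Since $h-1\in I^{d+1}$, we get $\lambda(Y)=\phi(h)=\phi(1)=\lambda(X)$.
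\end{proof}

\begin{remark}
The same argument applies to any invariant which, for each diagram, depends only on the image of $h$ in a solvable quotient of $\T_g$, provided the derived lengths are bounded. In particular, invariants which distinguish homeomorphic simply connected 4-manifolds, such as those of Donaldson and Seiberg--Witten, are not of finite type.
\end{remark}

\section{Finite quotients of the surface group}
Let $D=(\a,\b,\g)$ be a trisection diagram, drawn on $\sg$. The kernels $N_\a,N_\b,N_\g$ of the maps from $F$ to the fundamental groups of the three handlebodies are the normal closures of the curves of $\a$, $\b$ and $\g$. They contain $\d$, and they determine the trisection \cite{AGK}. An obvious way to tell two such triples apart is to count their homomorphisms to finite groups. We show that this can never detect a smooth structure.

Let $\widehat F$ be the profinite completion of $F$. Recall that $X$ and $X'$ are \emph{stably diffeomorphic} if they become diffeomorphic after connected sums with copies of $S^2\times S^2$. By a theorem of Gompf \cite{Go}, this holds whenever they are homeomorphic by an orientation-preserving map.

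\begin{theorem}\label{th.prof}
Let $D$ and $D'$ be trisection diagrams of the same type of stably diffeomorphic 4-manifolds. Then there is an automorphism of $\widehat F$ which fixes $\d$ and carries the closures of $N_\a,N_\b,N_\g$ onto the closures of $N_{\a'},N_{\b'},N_{\g'}$.
\end{theorem}

A trisection of a homotopy 4-sphere has $g=k_1+k_2+k_3$, and $S^4$ has a standard trisection of each such type. Homotopy 4-spheres are stably diffeomorphic to $S^4$ \cite{W2}. So we have a profinite form of the smooth Poincar\'e conjecture.

\begin{corollary}
Every trisection of a homotopy 4-sphere has the same profinite completion as the standard trisection of $S^4$ of the same type.
\end{corollary}

\begin{remark}
This parallels the theorem of \cite{BLM} that finite groups cannot provide counterexamples to the Andrews--Curtis conjecture. Our proof combines two known ideas. One is Lov\'asz's method of proving cancellation by counting homomorphisms \cite{Lo}. The other is that a multiplicative invariant for which $S^2\times S^2$ is invertible sees only the stable class; see \cite{R}, and also the positivity argument of \cite{FKN}.
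\end{remark}

Fix a finite group $G$ and normal subgroups $G_\a,G_\b,G_\g$. Call a homomorphism $\phi:F\to G$ \emph{admissible} for $D$ if it carries $N_\a,N_\b,N_\g$ into $G_\a,G_\b,G_\g$ respectively, and set
$$z_D=\sum_{\phi\text{ admissible}}\phi(\d)\ \in\ \C[G].$$
This element is central, since conjugation permutes the admissible homomorphisms. It depends only on the diffeomorphism class of the triple of handlebodies, since a diffeomorphism of $\Sigma_g$ can be isotoped to fix the deleted disk. For a connected sum, $F$ is a free product and $\d$ is the product of the two boundary classes. Therefore
\begin{equation}\label{eq.mult}
z_{D_1\#D_2}=z_{D_1}z_{D_2}.
\end{equation}
The main step is:

\begin{lemma}\label{lem.inv}
If $D$ is a genus one diagram of $S^4$, or the standard genus two diagram of $S^2\times S^2$, then $z_D$ is invertible.
\end{lemma}
\begin{proof}
Let $m\mapsto m^*$ be the conjugate-linear involution of $\C[G]$ which inverts group elements. Suppose a finite group $\Gamma$ acts on a finite set $\Omega$, and let $\mu:\Omega\to G$ be a map. For each orbit $O$ put $m_O=\sum_{\omega\in O}\mu(\omega)$. Then
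\begin{equation}\label{eq.pos}
\sum_{\sigma\in\Gamma}\sum_{\omega\in\Omega}\mu(\sigma\omega)\mu(\omega)^{-1}=\sum_O\frac{|\Gamma|}{|O|}\,m_Om_O^*.
\end{equation}
In the regular representation each term on the right is positive semidefinite, and a fixed point contributes $|\Gamma|$ times the identity. So the sum is invertible if there is a fixed point. We show that $z_D$ has this form.

In genus one, suppose for example that $\a$ and $\b$ are parallel. Then $F$ has a basis $x,s$ with $\a=\b=x$, $\g=s$ and $\d=sxs^{-1}x^{-1}$. So $z_D$ is the sum \eqref{eq.pos} for $\Gamma=G_\g$ acting by conjugation on $\Omega=G_\a\cap G_\b$, with $\mu$ the inclusion. The identity is a fixed point.

For genus two, regard $\Sigma_2$ as the double of a pair of pants. Each of the three cut systems consists of one cuff and the double of the seam joining the other two cuffs. This is a diagram of type $(2;0,0,0)$ with hyperbolic intersection form, and it is the standard diagram of $S^2\times S^2$ (see \cite{MZ}). Place the deleted disk on one cuff, and let $x$ and $y$ be the other two cuffs. Let $s$ and $t$ be the doubles of the seams from the first cuff to $x$ and to $y$. Then $x,y,s,t$ is a basis of $F$, and
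$$\d=(sxs^{-1})(tyt^{-1})(xy)^{-1},\qquad \a=\{x,t\},\quad\b=\{y,s\},\quad\g=\{xy,s^{-1}t\}.$$
So an admissible homomorphism is the same as an element of $\Gamma\times\Omega$, where
$$\Gamma=\{(s,t)\in G_\b\times G_\a: s^{-1}t\in G_\g\},\qquad\Omega=\{(x,y)\in G_\a\times G_\b: xy\in G_\g\}.$$
Here $\Gamma$ is a subgroup of $G\times G$. It acts on $\Omega$ by $(x,y)\mapsto(sxs^{-1},tyt^{-1})$, because $s$ and $t$ agree modulo $G_\g$. With $\mu(x,y)=xy$, the sum \eqref{eq.pos} is $z_D$, and $(1,1)$ is a fixed point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.prof}]
The two manifolds have the same Euler characteristic, so they become diffeomorphic after adding the same number of copies of $S^2\times S^2$. By the uniqueness theorem for trisections, there are then connected sums $E$ and $E'$ of the diagrams of Lemma \ref{lem.inv} such that $D\#E$ and $D'\#E'$ give diffeomorphic triples of handlebodies. Since $D$ and $D'$ have the same type, $E$ and $E'$ contain each kind of summand equally often. By \eqref{eq.mult} and Lemma \ref{lem.inv} we conclude that $z_D=z_{D'}$.

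Thus, for all $G,G_\a,G_\b,G_\g$ and all $c\in G$, the two diagrams have equally many admissible homomorphisms with $\phi(\d)=c$. Call such a homomorphism \emph{exact} if it maps $F,N_\a,N_\b,N_\g$ onto $G,G_\a,G_\b,G_\g$. Every admissible homomorphism is exact for a unique choice of subgroups of these four groups, namely its four images. By induction on $|G|+|G_\a|+|G_\b|+|G_\g|$, the two diagrams have equally many exact homomorphisms with $\phi(\d)=c$.

Let $F(m)$ be the intersection of all subgroups of $F$ of index at most $m$. Take $G=F/F(m)$, and let $G_\a,G_\b,G_\g$ and $c$ be the images of $N_{\a'},N_{\b'},N_{\g'}$ and $\d$. The projection is exact for $D'$, so some $\phi:F\to G$ with $\phi(\d)=c$ is exact for $D$. The subgroups of index at most $m$ in $G$ intersect trivially, so $\phi$ kills $F(m)$. It therefore induces an automorphism of $G$ which fixes $c$ and carries the image of the first triple onto that of the second. As $m$ varies, the sets of such automorphisms form an inverse system of non-empty finite sets. Any element of the inverse limit is the required automorphism of $\widehat F$.
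\end{proof}

\begin{remark}
The same proof applies to two handlebodies, with the Reidemeister--Singer theorem as the uniqueness theorem and $\Omega=G_\a$, $\Gamma=G_\b$ in Lemma \ref{lem.inv}. It shows that any two Heegaard decompositions of the same genus of a closed 3-manifold have isomorphic profinite completions.
\end{remark}

\end{document}
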